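\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}

\begin{document}

\title{Forms of exceptional Lie algebras\\ from algebras of degree nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forms of $E_6$, $E_7$, and $E_8$ over any commutative ring are built from Azumaya algebras of degree $9$, and the resulting forms of $E_8$ are characterized. Over a field of characteristic not $2$ or $3$, a division algebra of degree $9$ and exponent $3$ yields an isotropic form exactly when it has a cubic subfield, and yields the split form exactly when it is decomposable.
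\end{abstract}

\section{Introduction}

Write $\G(\Z)$ for the Lie ring spanned by a Chevalley basis of type $X_l$, and put $\G(k)=\G(\Z)\otimes k$ for a commutative ring $k$. A \textit{form} of $X_l$ over $k$ is a Lie algebra that becomes isomorphic to $\G(R)$ over some faithfully flat extension $R$ of $k$. It is \textit{split} if one can take $R=k$. Faulkner \cite{F13} obtained forms of $E_8$, and forms of $E_6$ and $E_7$ inside them, from a projective module $M$ of rank $9$ with a volume element and, optionally, a hermitian form. Over a field, all of these split in an extension of degree at most $2$. Our aim is to replace $End(M)$ by an Azumaya algebra $A$ of degree $9$ and to determine what the larger construction produces.

Over every $k$ it produces precisely the forms of $E_8$ whose automorphism group has a semisimple subgroup of type $A_8$ (Theorem \ref{thm:forms}). The main results concern the algebras $\G(A,u)$ attached to a division algebra $A$ of degree $9$ and exponent $3$ and a volume element $u$, over a field of characteristic not $2$ or $3$. We prove that $\G(A,u)$ is isotropic for some $u$ if and only if $A$ has a cubic subfield (Theorem \ref{thm:isotropic}). It is split for some $u$ if and only if $A$ is a tensor product of two algebras of degree $3$ (Theorem \ref{thm:split}). As a consequence, Karpenko's sufficient condition for indecomposability \cite{K98} has a converse for these algebras, up to extensions of degree prime to $3$ (Theorem \ref{thm:chow}). We also obtain forms of $E_8$ all of whose finite splitting fields have degree divisible by $9$ (Corollary \ref{cor:nine}). Neither Faulkner's construction nor that of Tits can give such a form.

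The $\Z/3$-graded model of $E_8$ is classical (\cite{VE78}; see \cite{G16}, \S4), and twisting it over a field is not new. Bermudez and Ruozzi \cite{BR13} restricted the Rost invariant along $SL_9/\mu_3\subset E_8$ and showed that this gives the indecomposable degree $3$ invariant of $SL_9/\mu_3$. They did not determine when it vanishes or when the twisted algebra splits. The model for our criteria is the theorem of Garibaldi, Parimala, and Tignol \cite{GPT09} on symplectic involutions of degree $8$; see also Barry \cite{B14} for algebras of degree $8$ and exponent $2$. Over rings containing $\frac16$, Alsaody and Desmet \cite{AD26} treat forms of $E_8$ with a five-term $\Z$-grading, which over a field are isotropic. The existence of forms whose splitting degrees are divisible by $9$ is due to Totaro \cite{To05}; the description given here is what is new. Not every form of $E_8$ comes from $A_8$, even after an extension of degree prime to $3$, since $SL_9/\mu_3$ and $E_8$ have essential $3$-dimensions $13$ and $22$ (\cite{GOY26}, \S1).

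In \S2 we prepare the descent and the exterior powers. In \S3 we define the Lie algebras and their hermitian versions. In \S4 we identify the forms of $E_8$ that occur and find forms of $E_6$ and $E_7$ in them. In \S5 we prove the results over a field.

\section{Preliminary results}

A property holds \textit{locally} if it holds after some faithfully flat extension of $k$. We use faithfully flat descent freely \cite{KO74}. As in \cite{F13}, exterior products are written $xy$, and contraction is written with a dot, normalized by
\[
(\phi_n\cdots\phi_1)\cdot(m_1\cdots m_n)=\det(\phi_i(m_j)).
\]

Let $M=k^9$ have basis $m_1,\dots,m_9$, and let $u=m_1\cdots m_9$. We start from Faulkner's algebra
\[
\G(M,u)=\widetilde{sl}(M)\oplus\Lambda_3(M)\oplus\Lambda_3(M^*),
\]
whose product is a special case of the one in Theorem \ref{thm:lie} below. It is a Lie algebra, it commutes with every extension of $k$, and it is the split form $\G(k)$ of $E_8$ (\cite{F13}, Theorem 5, Lemma 10, Theorem 11). The roots are $\varepsilon_i-\varepsilon_j$ in the first summand and $\pm\varepsilon_S$ in the other two, where $|S|=3$ and $\varepsilon_S=\sum_{i\in S}\varepsilon_i$. The product $m_S$ of the $m_i$ with $i\in S$ is a root vector for $\varepsilon_S$. We have
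\[
\textstyle\sum_i\varepsilon_i=0,\qquad(\varepsilon_S,\varepsilon_{S'})=|S\cap S'|-1 .
\]
Let $Q$ be the root lattice. Giving the three summands the degrees $0,1,-1$ defines the \textit{standard} $\Z/3$-grading. A $\Z/3$-grading of a form of $E_8$ is \textit{of type} $A_8$ if its component of degree $0$ has rank $80$.

Let $\mathbf G$ be the Chevalley group scheme of type $E_8$, and let $\mathbf H=SL_9/\mu_3$. The next lemma is well known over fields of characteristic $0$. We need it over $\Z$.

\begin{lemma}\label{lem:aut}
(i) $\mathbf G$ is the automorphism group scheme of $\G(\Z)$.

(ii) $\mathbf H$ is the group scheme of automorphisms preserving the standard grading.

(iii) A form of $E_8$ with a grading of type $A_8$ is locally isomorphic to $\G(k)$ with the standard grading.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraically closed field of characteristic $p\ge0$.

(i) By \cite{S61}, $\mathbf G(\Omega)$ is the full automorphism group of $\G(\Omega)$. Since $Q$ is unimodular, $\G(\Omega)$ has trivial center. We check that each derivation $D$ is inner, and we may assume $D$ homogeneous of degree $\lambda\in Q$.

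If $\lambda\notin pQ$, choose $h$ in the Cartan subalgebra with $\lambda(h)\ne0$. Then $\lambda(h)D=[ad\,h,D]=-ad(Dh)$. If $\lambda=0$, subtract an inner derivation so that $D$ kills the simple root vectors $e_i$. Then $[Dh,e_i]=0$ for all $h$ and $i$, so $D$ kills the Cartan subalgebra. Applying $D$ to $[e_i,e_{-i}]$ gives $De_{-i}=0$, and so $D=0$. Finally, let $0\neq\lambda\in pQ$. If $D\ne0$, then $\lambda$ is a root or a difference of roots. Comparing lengths gives $p=2$ and $\lambda=2\alpha$ for a root $\alpha$. Then $D$ kills all root spaces other than that of $-\alpha$, and these generate the algebra. So again $D=0$.

Thus $\mathbf G\to\mathbf{Aut}(\G(\Z))$ is an isomorphism on geometric fibres. As $\mathbf G$ is flat, it is an isomorphism (\cite{EGA}, 17.9.5).

(ii) A $\Z/3$-grading is the same thing as a homomorphism $\mu_3\to\mathbf G$. Centralizers and transporters of such homomorphisms are smooth closed subschemes of $\mathbf G$ (\cite{SGA3}, XI.5). Let $\mathbf C$ be the centralizer for the standard grading. The action of $SL(M)$ on $\G(M,u)$ has kernel $\mu_3$ and gives a monomorphism $\mathbf H\to\mathbf C$. Over $\Omega$ both groups have dimension $80$, so $\mathbf H$ is the identity component of $\mathbf C$.

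Any element of $\mathbf C(\Omega)$, multiplied by a suitable element of $\mathbf H(\Omega)$, normalizes the diagonal torus and the upper triangular subgroup of $\mathbf H$. It then acts on $Q$ trivially or by $\varepsilon_i\mapsto-\varepsilon_{10-i}$. The second map reverses degrees, so the element lies in the torus. Hence $\mathbf H=\mathbf C$ on geometric fibres, and therefore over $\Z$.

(iii) We may assume that the form is split. Over $\Omega$, a homomorphism $\mu_3\to\mathbf G$ factors through a maximal torus; for $p=3$, apply (\cite{Bo91}, 11.8) to a generator of $Lie(\mu_3)$. Up to conjugacy it is therefore given by a Weyl group orbit in $Q/3Q$, that is, by a point of $\frac13Q$ in the fundamental alcove. There are five such points. Their roots of degree $0$ form systems $E_8$, $E_7$, $D_7$, $E_6+A_2$, $A_8$, so the components of degree $0$ have dimensions $248$, $134$, $92$, $86$, $80$. Thus the transporter from the given grading to the standard one is smooth and affine with nonempty fibres. Its coordinate ring is the required extension of $k$.
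\end{proof}

Now let $A$ be an Azumaya $k$-algebra of degree $9$, with reduced trace $tr$. The \textit{Goldman element} of $A\otimes A$ is the element that, whenever $A$ is locally identified with $End(M)$, acts on $M\otimes M$ as the switch (\cite{KO74}, IV.4). It gives a homomorphism from $S_n$ to the units of $A^{\otimes n}$. Following the construction of $\lambda$-powers in (\cite{KMRT}, \S10.A), we put
\[
s_n=\sum_{\sigma\in S_n}(-1)^\sigma\sigma\in A^{\otimes n}.
\]

Suppose that $P$ is a finitely generated projective $k$-module with an isomorphism $A^{\otimes3}\to End(P)$. Such a $P$ exists if and only if $3[A]=0$ in the Brauer group. Set
\[
V_i(P)=s_{3i}P^{\otimes i},\qquad (s_{3i}p)(s_{3j}q)=s_{3i+3j}(p\otimes q).
\]
The product is well defined because $s_{3i+3j}$ is a left multiple of $s_{3i}\otimes s_{3j}$. In the same way $A^{op}$ and $P^*$ give modules $V_i(P^*)$. We pair them with the $V_i(P)$ by
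\[
(s_n\phi)\cdot(s_np)=(-1)^{n(n-1)/2}\phi(s_np),\qquad n=3i.
\]

By Morita theory, $(A,P)$ is locally $(End(M),M^{\otimes3})$ with $M$ free. In that case $V_i(P)$ is a direct summand of $P^{\otimes i}$. The rule $s_n(x_1\otimes\cdots\otimes x_n)\mapsto x_1\cdots x_n$ identifies it with $\Lambda_{3i}(M)$, and the product and pairing become the usual ones. By descent, the $V_i(P)$ are always finitely generated projective and commute with extension of $k$, the pairings are perfect, and $V_3(P)$ has rank $1$.

A \textit{triple} is $\A=(A,P,u)$ with $A,P$ as above and $u$ a basis of $V_3(P)$. An isomorphism of triples consists of compatible isomorphisms of the algebras and of the modules which match the elements $u$. The \textit{dual} triple is $\A^*=(A^{op},P^*,\mu)$, where $\mu\cdot u=1$. The \textit{split} triple is $(End(M),M^{\otimes3},m_1\cdots m_9)$ with $M=k^9$.

\begin{lemma}\label{lem:triple}
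Every triple is locally split, and the split triple has automorphism group scheme $\mathbf H$. Over a field, a triple is split as soon as $A$ is split.
\end{lemma}

\begin{proof}
Once $(A,P)=(End(M),M^{\otimes3})$ with $M$ free, rescaling $m_1$ gives $u=m_1\cdots m_9$. This proves the first and last assertions. An automorphism of $(End(M),M^{\otimes3})$ is locally $(Int(g),c\,g^{\otimes3})$ with $g\in GL(M)$ and $c$ a unit. After adjoining a cube root of $c$ we may take $c=1$, and $g$ is then unique up to $\mu_3$. The automorphism multiplies $u$ by $\det g$.
\end{proof}

\section{Constructions of Lie algebras}

Let $\A=(A,P,u)$ be a triple. Put $V=V_1(P)$ and $V^*=V_1(P^*)$. For $a\in A$, let $\rho(a)$ be the restriction to $V$ of
\[
a\otimes1\otimes1+1\otimes a\otimes1+1\otimes1\otimes a,
\]
and set
\[
\widetilde{sl}(\A)=\{\rho(a)+b\,Id_V: a\in A,\ b\in k,\ tr(a)+3b=0\}.
\]
The trace form of $A$ is nonsingular. So for $x\in V$ and $\xi\in V^*$ there is a unique $e(x,\xi)\in A$ with
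\[
tr(a\,e(x,\xi))=\xi\cdot\rho(a)x\qquad\text{for all }a\in A.
\]

\begin{theorem}\label{thm:lie}
The module $\G(\A)=\widetilde{sl}(\A)\oplus V\oplus V^*$ is a $\Z/3$-graded Lie algebra under the alternating product determined by
\begin{align*}
[\alpha,\beta]&=\alpha\beta-\beta\alpha, & [x,\xi]&=\rho(e(x,\xi))-(\xi\cdot x)Id_V,\\
[\alpha,x]&=\alpha x, & [\alpha,\xi]&=-\alpha^*\xi,\\
[x,y]\cdot z&=\mu\cdot(xyz), & \chi\cdot[\xi,\psi]&=(\xi\psi\chi)\cdot u,
\end{align*}
where $\alpha,\beta\in\widetilde{sl}(\A)$, $x,y,z\in V$, and $\xi,\psi,\chi\in V^*$. The construction commutes with extension of $k$. For $M$ projective and $\A=(End(M),M^{\otimes3},u)$, it gives Faulkner's $\G(M,u)$.
\end{theorem}

\begin{proof}
We begin with the last assertion. The bottom line says that $[x,y]=(xy)\cdot\mu$ and $[\xi,\psi]=(\xi\psi)\cdot u$, as in (\cite{F13}, Theorem 5). It remains to compare our $e(x,\xi)$ with the operator $e':m\mapsto(m\cdot\xi)\cdot x$ used there. If $a$ is the map $m'\mapsto\phi(m')m$, then
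\[
tr(ae')=\phi\cdot((m\cdot\xi)\cdot x)=(m\cdot\xi)\cdot(\phi\cdot x)=\xi\cdot(m(\phi\cdot x))=\xi\cdot\rho(a)x.
\]
Such maps span $End(M)$, so $e'=e(x,\xi)$.

All the definitions commute with flat extension of $k$. Closure under the product, the Jacobi identity, and compatibility with arbitrary extensions can be checked locally. By Lemma \ref{lem:triple} they follow from the corresponding facts for $\G(M,u)$ with $M$ free.
\end{proof}

An isomorphism $\eta$ of triples, linear or semilinear, induces a graded isomorphism $\G(\eta)$. There is also an isomorphism reversing degrees,
\[
\iota:\G(\A^*)\to\G(\A),\qquad \alpha\oplus\xi\oplus x\mapsto-\alpha^*\oplus x\oplus\xi,
\]
as one sees locally from (\cite{F13}, Lemma 6).

Let $K$ be a quadratic \'etale $k$-algebra and $\A$ a triple over $K$. A semilinear isomorphism $\eta:\A\to\A^*$ consists of a semilinear anti-automorphism $\tau$ of $A$ and a nonsingular sesquilinear form $h(p,q)=(\eta p)(q)$ on $P$, subject to
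\[
h(ap,q)=h(p,\tau^{\otimes3}(a)q)\quad(a\in A^{\otimes3}),\qquad \eta u=\mu .
\]
Here the maps induced on the $V_i(P)$ are again written $\eta$. We call $(\tau,h)$ a \textit{hermitian structure} if $\tau^2=1$ and $h$ is hermitian. Equivalently, the automorphism $\eta^{*-1}\eta$ of $\A$ is the identity.

\begin{theorem}\label{thm:herm}
If $(\tau,h)$ is a hermitian structure on $\A$, then
\[
\G(\A,\tau,h)=\{\alpha\oplus x\oplus\eta x:\ \alpha\in\widetilde{sl}(\A),\ \eta\alpha=-\alpha^*\eta,\ x\in V\}
\]
is a Lie algebra over $k$, and $\G(\A,\tau,h)_K=\G(\A)$.
\end{theorem}

\begin{proof}
For any semilinear isomorphism $\eta:\A\to\A^*$, the map $\zeta=\iota\,\G(\eta)$ is a semilinear automorphism of $\G(\A)$. The definitions give
\begin{equation}\label{eq:square}
\zeta^2=\G(\eta^{*-1}\eta).
\end{equation}
For a hermitian structure we have $\zeta^2=1$ and
\[
\zeta(\alpha\oplus x\oplus\xi)=-\eta^{-1}\alpha^*\eta\oplus\eta^{-1}\xi\oplus\eta x.
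\]
So $\G(\A,\tau,h)$ is the fixed algebra of $\zeta$, and Galois descent applies.
\end{proof}

When $A=End(M)$, $P=M^{\otimes 3}$, and $(\tau,h)$ comes from a hermitian form on $M$, this is the twisted algebra of (\cite{F13}, Theorem 7). Taking $K=k\oplus k$ recovers the algebras of Theorem \ref{thm:lie}.

\section{Forms of exceptional Lie algebras}

\begin{theorem}\label{thm:forms}
Let $k$ be any commutative ring.

(i) $\A\mapsto\G(\A)$ is an equivalence from triples over $k$ to forms of $E_8$ with a grading of type $A_8$, the morphisms on both sides being isomorphisms.

(ii) Each $\G(\A,\tau,h)$ is a form of $E_8$. A form $\G$ of $E_8$ is isomorphic to some $\G(\A,\tau,h)$ if and only if $\mathbf{Aut}(\G)$ has a closed semisimple subgroup scheme of type $A_8$.
\end{theorem}

\begin{proof}
(i) Both kinds of object satisfy descent. By Lemmas \ref{lem:aut} and \ref{lem:triple}, each object is locally isomorphic to the split one, and the functor identifies the automorphism group schemes of the split objects. Thus both sides are equivalent to $\mathbf H$-torsors, compatibly with the functor.

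(ii) The first statement follows from (i) and Theorem \ref{thm:herm}. The graded automorphisms of $\G(\A)$ are a form of $\mathbf H$ stable under $\zeta$, so they descend to a subgroup of type $A_8$.

Conversely, let $\mathbf H'$ be such a subgroup. Locally it has a split maximal torus, which has rank $8$ and so is maximal in $\mathbf{Aut}(\G)$. The roots of $\mathbf H'$ form a subsystem of type $A_8$. They span a sublattice of index $3$ in $Q$ containing no other roots. Hence the center $\mathbf Z$ of $\mathbf H'$ is a form of $\mu_3$. The scheme of isomorphisms $\mu_3\to\mathbf Z$ is a torsor under $\{\pm1\}$, so it is the spectrum of a quadratic \'etale algebra $K$.

The tautological isomorphism over $K$ gives $\G_K$ a grading of type $A_8$, and the conjugation $\zeta$ of $\G_K$ reverses its degrees. By (i), $\G_K=\G(\A)$ for a triple $\A$ over $K$. Applying (i) to the conjugate of $\A$, we get $\iota^{-1}\zeta=\G(\eta)$ for a unique semilinear isomorphism $\eta:\A\to\A^*$. Since $\zeta^2=1$, (\ref{eq:square}) shows that $\eta$ is a hermitian structure. Its fixed algebra is $\G$.
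\end{proof}

An idempotent of $A$ has \textit{rank} $3$ if it is locally a projection of rank $3$ in $End(M)$. A \textit{cubic subalgebra} of $A$ is a subalgebra $L$ that is locally spanned by three orthogonal idempotents $f_1,f_2,f_3$ of rank $3$. For an idempotent $f$ of rank $3$ and a cubic subalgebra $L$, consider the locally defined submodules
\[
(fM)\,\Lambda_2((1-f)M)\qquad\text{and}\qquad(f_1M)(f_2M)(f_3M)
\]
of $\Lambda_3(M)$. They depend neither on the local splitting nor on the order of the $f_i$, so they descend to submodules $V_f$ and $V_L$ of $V$. The dual triple gives $V_f^*$ and $V_L^*$ in $V^*$.

\begin{theorem}\label{thm:sub}
The subalgebra $\G(\A,f)$ generated by $V_f$ and $V_f^*$ is a form of $E_7$. The subalgebra $\G(\A,L)$ generated by $V_L$ and $V_L^*$ is a form of $E_6$. If $(\tau,h)$ is a hermitian structure with $\tau(f)=f$, respectively $\tau(L)=L$, then the intersection of this subalgebra with $\G(\A,\tau,h)$ is a form of $E_7$, respectively $E_6$, over $k$.
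\end{theorem}

\begin{proof}
Generating a subalgebra commutes with flat extension. Locally our subalgebras are therefore those attached to $M=fM\oplus(1-f)M$ and $M=\bigoplus f_iM$ in (\cite{F13}, Theorem 13(i),(ii)), which are forms of $E_7$ and $E_6$. In the hermitian case $\zeta$ interchanges $V_f$ with $V_f^*$, respectively $V_L$ with $V_L^*$. So the subalgebra descends from $K$ to $k$.
\end{proof}

\section{Isotropic and split forms}

From now on $k$ is a field of characteristic not $2$ or $3$, with algebraic closure $\Omega$, and $A$ is a central simple $k$-algebra of degree $9$ with $3[A]=0$. The module $P$ is unique up to isomorphism, so we write $\G(A,u)$ for $\G(A,P,u)$. Scaling $P$ shows that $\G(A,c^3u)\cong\G(A,u)$. The map $\rho$ identifies the component of degree $0$ with the trace zero elements $sl(A)$. By Lemma \ref{lem:triple}, every splitting field of $A$ splits $\G(A,u)$.

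We call $A$ \textit{decomposable} if it is a tensor product of two algebras of degree $3$. If $A$ is not a division algebra, it is decomposable and has the cubic subalgebra $k^3$. If $A$ is a division algebra, its cubic subalgebras are its subfields of degree $3$. Over a finite field everything is split, so in the proofs we assume that $k$ is infinite.

Suppose for the moment that $A=End(M)$ and $M=M_1\oplus M_2\oplus M_3$, with projections $f_i$ of rank $3$. Take bases $v_i$ of $\Lambda_3(M_i)$ and $\xi_i$ of $\Lambda_3(M_i^*)$ with $\xi_i\cdot v_i=1$, and put $n=\mu\cdot(v_1v_2v_3)$. Then
\[
h_i:=[v_i,\xi_i]=\rho(f_i-\tfrac13),\qquad[v_1,v_2]=n\xi_3,\qquad[\xi_1,\xi_2]=-n^{-1}v_3,
\]
and similarly after cyclic permutation of the indices. So these elements span a graded subalgebra, and an isomorphism onto $sl_3$ is given in matrix units by
\begin{equation}\label{eq:sl3}
\begin{aligned}
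v_1&\mapsto E_{23},&v_2&\mapsto E_{31},&v_3&\mapsto nE_{12},\\
\xi_1&\mapsto E_{32},&\xi_2&\mapsto E_{13},&\xi_3&\mapsto n^{-1}E_{21}.
\end{aligned}
\end{equation}
The component of degree $0$ of this subalgebra, together with $1$, spans the cubic subalgebra $\sum kf_i$.

Now index the basis of $M$ by the points of the affine plane $\Pi=\mathbb F_3^2$, as in \cite{VE78}. Each of the four classes of parallel lines gives a decomposition of $M$ as above, and hence a subalgebra $\fa_j\cong sl_3$, $1\le j\le4$. Lines in different classes meet in one point, so their roots $\varepsilon_S$ are orthogonal and the $\fa_j$ commute.

Let $M=M_1\oplus M_2\oplus M_3$ be the decomposition for $\fa_1$. The centralizer $\fe$ of $\fa_1$ is the subalgebra of type $E_6$ in Theorem \ref{thm:sub}, with component $\bigoplus sl(M_i)$ in degree $0$. The root decomposition shows that
\begin{itemize}
\item the normalizer of $\fa_1$ is $\fa_1\oplus\fe$;
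\item the centralizer of $\fa_2$ in $\fe$ is $\fa_3\oplus\fa_4$, and its normalizer in $\fe$ is $\fa_2\oplus\fa_3\oplus\fa_4$.
\end{itemize}
In particular, the normalizer of $\fa_1$ in $\mathbf G$ is smooth, with identity component of type $A_2+E_6$. Hence, if a $k$-subalgebra of a form of $E_8$ is conjugate to $\fa_1$ over $\Omega$, then it and its centralizer are the Lie algebras of simple $k$-subgroups. We call a Lie algebra isotropic, quasi-split, or split when the corresponding group is.

A \textit{root element} of a simple Lie algebra $\mathfrak g$ of type $A_2$, $E_6$, or $E_8$ is an element that spans a root space for some maximal torus over $\Omega$. The lines spanned by root elements form a flag variety $X(\mathfrak g)$ of dimension $3$, $21$, or $57$. If $X(\mathfrak g)$ has a $k$-point, then its $k$-points are dense (\cite{Bo91}, 21.20).

Over a field containing a primitive cube root of unity $\omega$, let $\theta$ be the automorphism acting by $\omega^i$ in degree $i$. On each $\fa_j$ it has order $3$ and a fixed space of dimension $2$.

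\begin{lemma}\label{lem:cyclic}
Let $F$ be an extension of $k$. An automorphism of order $3$ of $sl_3(F)$ with a fixed space of dimension $2$ permutes cyclically the root spaces $FE_{12}$, $FE_{23}$, $FE_{31}$ of a suitable basis of $F^3$. In particular, it normalizes a split maximal torus.
\end{lemma}

\begin{proof}
Having odd order, the automorphism is $Int(g)$ for some $g\in GL_3(F)$, with $g^3$ scalar. The centralizer of $g$ in $M_3(F)$ has dimension $3$, so $g$ has a cyclic vector $m$. Use the basis $m,gm,g^2m$.
\end{proof}

Three general root elements generate a copy of $sl_3$ \cite{CSUW}. We need this for the special triples $x,\theta x,\theta^2x$, whose span is that of the homogeneous components of $x$. A similar use of three conjugate parabolic subgroups occurs in the proof of the Hasse principle (\cite{PR94}, Chapter 6).

\begin{lemma}\label{lem:general}
Work over $\Omega$.

(i) For all $\Omega x$ in a dense open subset of $X(\G(\Omega))$, there is $g\in SL(M)$ such that $gx$ is a root element of $\fa_1$ whose homogeneous components generate $\fa_1$.

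(ii) The same holds with $X(\fe)$, $\prod SL(M_i)$, and $\fa_2$ in place of $X(\G(\Omega))$, $SL(M)$, and $\fa_1$.
\end{lemma}

\begin{proof}
(i) Let $U\subset X(\fa_1)$ be the open set of lines $\Omega x$ for which $x,\theta x,\theta^2x$ generate $\fa_1$. It is nonempty by Lemma \ref{lem:cyclic}, so it has dimension $3$. Consider the action map
\[
SL(M)\times U\to X(\G(\Omega)).
\]
If $g$ takes a point of $U$ into $U$, then $g$ normalizes $\fa_1$, since it commutes with $\theta$. The Lie algebra of the normalizer of $\fa_1$ in $SL(M)$ lies in the degree $0$ component of $\fa_1\oplus\fe$, which has dimension $2+24$. So the fibre over a point of $U$ has dimension at most $26$. The image therefore has dimension at least $80+3-26=57$. Being constructible, it contains a dense open set.

(ii) The same argument applies. The degree $0$ component of $\fa_2\oplus\fa_3\oplus\fa_4$ has dimension $6$, and $24+3-6=21$.
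\end{proof}

\begin{lemma}\label{lem:qs}
Let $\fb$ be a quasi-split subalgebra of the split algebra $\G=\G(k)$, conjugate to $\fa_1$ over $\Omega$. Then the centralizer of $\fb$ is quasi-split.
\end{lemma}

\begin{proof}
Choose a maximal torus and a Borel subgroup over $k$ in the group of $\fb$. The highest root is Galois invariant. So its coroot $\lambda$ is defined over $k$, and there are root vectors $x_\pm\in\fb$ for it and its negative. The cocharacter $\lambda$ lies in a split maximal torus of $\mathbf G$, and is a coroot of that torus. It defines a grading
\[
\G=\bigoplus_{i=-2}^2\G_{(i)},\qquad\G_{(\pm2)}=kx_\pm .
\]
The derived group of the centralizer of $\lambda$ is split of type $E_7$. It fixes $x_\pm$ and acts on $\G_{(1)}$ by the minuscule representation of dimension $56$.

The elements $E_{13}$, $E_{31}$, $E_{12}+E_{23}$ generate $sl_3$ in characteristic not $2$ or $3$. Since generation is an open condition and $k$ is infinite, $\fb$ is generated by $x_\pm$ and some $v\in\fb\cap\G_{(1)}$.

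We claim that $v$ is fixed by a split subgroup of type $D_4$ in $E_7$. This is the familiar reduction of a vector in a Freudenthal triple system (compare \cite{Kr07}). Filter the minuscule modules of $E_7$, $E_6$, $D_5$ by distance from the highest weight. Under the subgroups $E_6$, $D_5$, $D_4$ they decompose as
\[
56=1+27+27+1,\qquad27=1+16+10,\qquad10=1+8+1 .
\]
In each case the Weyl group is transitive on the weights, so a nonzero vector can be moved over $k$ to have nonzero first component. The unipotent radical of the opposite parabolic subgroup then fixes this component and acts on the second one by arbitrary translations. So we can make the second component zero. Apply this to $v$, then to its remaining $27$-dimensional component, then to the remaining $10$-dimensional component, stopping if a component is zero. The resulting conjugate of $v$ is fixed by $D_4$, which proves the claim.

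The group of type $E_6$ centralizing $\fb$ thus has $k$-rank at least $4$. By the list of indices in \cite{T66}, it is quasi-split.
\end{proof}

\begin{theorem}\label{thm:isotropic}
$\G(A,u)$ is isotropic for some $u$ if and only if $A$ has a cubic subalgebra.
\end{theorem}

\begin{proof}
Let $\G=\G(A,u)$ be isotropic. By \cite{T66}, either $X(\G)$ has a $k$-point, or the anisotropic kernel is the spin group of an anisotropic quadratic form of dimension $14$. Such a form stays anisotropic in extensions of odd degree, by Springer's theorem. But $\G$ splits in an extension of degree dividing $9$, so the first case holds.

Choose $x\in\G$ spanning a point of the open set in Lemma \ref{lem:general}(i). Its homogeneous components generate a graded $k$-subalgebra $\fb$ that is $SL(M)$-conjugate to $\fa_1$ over $\Omega$. If $\fb_0\subset sl(A)$ is its component of degree $0$, then $k+\fb_0$ is a cubic subalgebra.

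Conversely, let $L$ be a cubic subalgebra. Over a separable closure, let $f_1,f_2,f_3$ be its primitive idempotents and put $M_i=f_iM$. The Galois group permutes the $f_i$, and permutes the lines $\Lambda_3(M_i)\subset V$ in the same way. By Hilbert's Theorem 90 these lines have bases $v_i$ with $\sigma v_i=v_{\sigma i}$. Choose $\sum l_if_i\in L$ with distinct $l_i$, and put
\[
p_1=l_2-l_3,\qquad p_2=l_3-l_1,\qquad p_3=l_1-l_2,\qquad n=p_1p_2p_3 .
\]
Then $\sigma p_i=(-1)^\sigma p_{\sigma i}$. Both $n$ and $v_1v_2v_3$ are multiplied by $(-1)^\sigma$ under $\sigma$, so $u=n^{-1}v_1v_2v_3$ is defined over $k$. For this $u$ we have $\mu\cdot(v_1v_2v_3)=n$. The element
\[
x=-\sum l_ih_i+\sum v_i+p_2p_3\xi_1+p_3p_1\xi_2+p_1p_2\xi_3
\]
is Galois invariant, and (\ref{eq:sl3}) takes it to
\[
\begin{pmatrix}p_1&p_1p_2p_3&p_1p_3\\ p_3^{-1}&p_2&1\\ 1&p_2p_3&p_3\end{pmatrix}.
\]
This matrix has rank $1$ and trace $0$. So $x$ is a root element of $\G(A,u)$. The stabilizer of $kx$ is a proper parabolic $k$-subgroup, and $\G(A,u)$ is isotropic.
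\end{proof}

\begin{theorem}\label{thm:split}
$\G(A,u)$ is split for some $u$ if and only if $A$ is decomposable.
\end{theorem}

\begin{proof}
Suppose that $A=D_1\otimes D_2$ with $D_i$ of degree $3$. Let $\Pi$ act on $M$ by translating the basis, and let $\hat\Pi=Hom(\Pi,\mu_3)$ act diagonally. These operators have determinant $1$ and commute modulo $\mu_3$, so we get a homomorphism $\Pi\times\hat\Pi\to\mathbf H$. By Wedderburn's theorem each $D_i$ is cyclic, that is, a twist of $M_3(k)$ by a torsor under $\Z/3\times\mu_3$. Twisting the split triple by the product of the two torsors gives a triple $(A,P,u)$.

Consider the action of $\Pi\times\hat\Pi$ on $\fa_j$. Let $S$ be a line of the $j$th class. The points of $S$ have sum $0$, so $\hat\Pi$ fixes $m_S$. Translations parallel to $S$ also fix $m_S$, because a $3$-cycle is even. For a translation $t$ not parallel to $S$, put $v_1=\pm m_S$, $v_2=tv_1$, $v_3=t^2v_1$, with the sign chosen so that $n=1$. Under (\ref{eq:sl3}), $t$ acts as conjugation by a permutation matrix. The twisting cocycle for $\fa_j$ therefore lifts to $GL_3$, and the twist of $\fa_j$ is split. The four twists commute, so the automorphism group of $\G(A,u)$ contains a split torus of rank $8$.

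Conversely, suppose that $\G=\G(A,u)$ is split.

\smallskip
\textit{Step 1: two commuting cubic subalgebras.} As in the preceding proof, a general root element of $\G$ gives a graded $k$-subalgebra $\fb_1$. We choose the splitting of the triple over $\Omega$ so that $\fb_1$ becomes $\fa_1$. Since $X(\fb_1)$ is the variety of Borel subgroups and has a $k$-point, $\fb_1$ is quasi-split.

By Lemma \ref{lem:qs} its centralizer, a graded $k$-form of $\fe$, is quasi-split and so has root elements over $k$. By Lemma \ref{lem:general}(ii), a general one gives a graded quasi-split $k$-subalgebra $\fb_2$. After changing the splitting by an element of $\prod SL(M_i)$, we may assume that $\fb_2$ becomes $\fa_2$. Put
\[
L_j=k+(\fb_j)_0\subset A,\qquad j=1,2.
\]
These are distinct cubic subalgebras, and they commute.

\smallskip
\textit{Step 2: a split torus normalized by $\theta$.} There is a separable extension $F/k$ of degree a power of $2$ that contains $\omega$ and splits $\fb_1$ and $\fb_2$. Work over $F$. The groups of $\fb_1$ and $\fb_2$ together contain a split torus of rank $4$. Its centralizer in the split group $\mathbf{Aut}(\G_F)$ is split. The derived group of this centralizer has Lie algebra $\fb_3\oplus\fb_4$, where $\fb_3,\fb_4\cong sl_3(F)$ become $\fa_3,\fa_4$ over $\Omega$.

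Apply Lemma \ref{lem:cyclic} to $\theta$ on each of the four $\fb_j$. The resulting tori generate a split maximal torus $T$ normalized by $\theta$. Identify its character lattice with $Q$. Then $\theta$ acts on $Q$ by an isometry $w$ with $1+w+w^2=0$.

\smallskip
\textit{Step 3: a grading of $A_F$.} We use the group $\Gamma=Q/(1-w)Q$, which is familiar from the invariant theory of trivectors (\cite{VE78}, \cite{RT21}). Since $Q$ is a free $\Z[w]$-module of rank $4$, we have $\Gamma\cong(\Z/3)^4$. The subgroup of $T$ with character group $\Gamma$ commutes with $\theta$. By Theorem \ref{thm:forms}(i) it acts on the triple. This gives an algebra grading
\[
A_F=\bigoplus_{\gamma\in\Gamma}A_\gamma,
\]
which agrees on $sl(A_F)$ with the coarsening of the root decomposition of $\G_F$.

No root lies in $(1-w)Q$, because $|(1-w)z|^2=3|z|^2\ge6$ for $0\ne z\in Q$. So the part of $\G_F$ of $\Gamma$-degree $0$ is $Lie(T)$, on which $\theta$ has no nonzero fixed vector. It follows that $A_0=F$.

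Let $a\ne0$ be homogeneous. Since $A_F$ is simple, $1$ is a sum of products $bac$ with $b,c$ homogeneous. Some such product is a nonzero element of $A_0$, so $a$ is invertible. Thus each $A_\gamma$ has dimension at most $1$, and exactly $1$ because $|\Gamma|=81$. Commutators of homogeneous units define an alternating pairing $\Gamma\times\Gamma\to\mu_3$. It is nondegenerate because $A_F$ has center $F$.

The roots of $\fb_j$ are $\pm w^i\alpha_j$ for a single root $\alpha_j$. If $\gamma_j$ is the class of $\alpha_j$ in $\Gamma$, then
\[
(L_j)_F=A_0\oplus A_{\gamma_j}\oplus A_{-\gamma_j},\qquad j=1,2.
\]
By Step 1, $\gamma_1$ and $\gamma_2$ are independent and orthogonal. Hence $\Gamma$ is an orthogonal sum of two nondegenerate planes, one containing $\gamma_1$ and the other $\gamma_2$. The corresponding subalgebras $D_1',D_2'$ are central simple of degree $3$, and
\[
A_F=D_1'\otimes D_2',\qquad (L_j)_F\subset D_j'.
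\]

\smallskip
\textit{Step 4: return to $k$.} The algebra $D_j'$ is split by its maximal \'etale subalgebra $(L_j)_F$. Corestriction commutes with the base change from $k$ to $L_j$, so $cor_{F/k}[D_j']$ is split by $L_j$. Moreover,
\[
[F:k]\,[A]=cor_{F/k}[D_1']+cor_{F/k}[D_2'].
\]
As $[F:k]$ is prime to $3$, we get $[A]=\beta_1+\beta_2$ with $\beta_j$ split by $L_j$. A class split by a cubic \'etale algebra is represented by an algebra $D_j$ of degree $3$. Comparing degrees gives $A\cong D_1\otimes D_2$.
\end{proof}

We finish by combining Theorem \ref{thm:split} with three known results. Let $r(\G)\in H^3(k,\mathbb Q/\Z(2))$ be the Rost invariant of a form $\G$ of $E_8$. It commutes with field extensions, vanishes on the split form, and is killed by $60$ \cite{GMS}. Let $Y$ be the Severi--Brauer variety of $A$.

\begin{itemize}
\item[(C)] If the $3$-primary part of $r(\G)$ is zero, then $\G$ splits over a finite extension of degree prime to $3$ (Chernousov \cite{C10}; see also \cite{GPS}, \S10).
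\item[(P)] The kernel of $H^3(k,\mathbb Q/\Z(2))\to H^3(k(Y),\mathbb Q/\Z(2))$, modulo the classes $(c)\cup[A]$ with $c\in k^\times$, is isomorphic to the torsion subgroup of $CH^2(Y)$ (Peyre \cite{P98}, Theorem 2.1).
\item[(K)] If $A$ is a decomposable division algebra of prime exponent, then $CH^2(Y)$ is torsion free. For the generic division algebra of degree $9$ and exponent $3$, it is not (Karpenko \cite{K98}, \S5).
\end{itemize}

Since $\G(A,u)$ splits in degree dividing $9$, its Rost invariant lies in $H^3(k,\mu_3^{\otimes2})$. For $c\in k^\times$ we have
\begin{equation}\label{eq:rost}
r(\G(A,cu))=r(\G(A,u))\pm(c)\cup[A],
\end{equation}
and the same formula, with the same sign, holds over every extension of $k$. Indeed, an element of reduced norm $c$ over a separable closure gives an isomorphism $(A,P,u)\to(A,P,cu)$. So the second triple is the twist of the first by the class of $c$ in $H^1(k,SL_1(A))$. The map $SL_1(A)\to\mathbf{Aut}(\G(A,u))$ takes coroots to coroots and therefore has Rost multiplier $1$. The Rost invariant of $SL_1(A)$ is $c\mapsto\pm(c)\cup[A]$, as both generate the same group of order dividing $3$ (\cite{GMS}, Part 2, Theorem 11.5). Now (\ref{eq:rost}) follows from the twisting formula (\cite{Gi00}, Lemme 7).

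\begin{theorem}\label{thm:chow}
For a division algebra $A$ of degree $9$ and exponent $3$, the following are equivalent:

(a) $r(\G(A,u))=0$ for some $u$;

(b) some $\G(A,u)$ splits over a finite extension of degree prime to $3$;

(c) $A$ becomes decomposable over a finite extension of degree prime to $3$;

(d) $CH^2(Y)$ is torsion free.

\noindent In particular, (c) always holds if $k$ has cohomological $3$-dimension at most $2$.
\end{theorem}

\begin{proof}
By (C), (a) implies (b). By Theorem \ref{thm:split}, (b) implies (c).

Suppose that (c) holds for the extension $F$. Then $A_F$ is still a division algebra, so $CH^2(Y_F)$ is torsion free by (K). By transfer, the torsion of $CH^2(Y)$ is killed by $[F:k]$. It is also killed by $9$, since $Y$ becomes a projective space in degree $9$. This gives (d).

Finally, assume (d). The field $k(Y)$ splits $\G(A,u)$, so (P) shows that $r(\G(A,u))=(c)\cup[A]$ for some $c$. By (\ref{eq:rost}), replacing $u$ by $c^{\pm1}u$ gives (a).
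\end{proof}

We do not know whether the extension in (c) can be omitted. By Theorem \ref{thm:split}, this is exactly the question whether (b) forces some $\G(A,u)$ to split over $k$.

\begin{corollary}\label{cor:nine}
Let $A$ have exponent $3$, let $F=k((t))$, and put $\G=\G(A_F,tu)$.

(i) No extension of $F$ of degree prime to $3$ splits $\G$. If $A=M_3(D)$, the same holds for the forms of $E_7$ and $E_6$ attached by Theorem \ref{thm:sub} to $f=E_{11}$ and to the diagonal subalgebra $L=F^3$.

(ii) If $A$ is a division algebra, then $\G$ has a finite splitting field of degree not divisible by $9$ if and only if $A$ satisfies the conditions of Theorem \ref{thm:chow}.
\end{corollary}

\begin{proof}
Let $E/F$ be a finite extension splitting $\G$, with ramification index $e$ and residue field $\bar E$, so that $[E:F]=e[\bar E:k]$. Write $t=c\pi^e$ with $c$ a unit and $\pi$ a prime element. By (\ref{eq:rost}),
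\begin{equation}\label{eq:residue}
0=r(\G(A,u))_E\pm\big((c)\cup[A_E]+e\,(\pi)\cup[A_E]\big).
\end{equation}
Taking residues gives $e[A_{\bar E}]=0$. So $3$ divides $e$ or $[\bar E:k]$, which is the first part of (i). The two subalgebras in (i) are the derived algebras of centralizers of split tori of ranks $1$ and $2$. A field splitting either of them therefore splits $\G$.

For (ii), suppose that $9$ does not divide $[E:F]$. Then $\bar E$ does not split $A$. So $3$ divides $e$, and $[\bar E:k]$ is prime to $3$. Specializing (\ref{eq:residue}) gives
\[
r(\G(A,u))_{\bar E}=\mp(\bar c)\cup[A_{\bar E}].
\]
Corestriction shows that $r(\G(A,u))=(c')\cup[A]$ for some $c'\in k^\times$, and (\ref{eq:rost}) gives condition (a).

Conversely, let $k'/k$ have degree prime to $3$ and split $\G(A,u')$, where $u=bu'$. Adjoining a cube root of $bt$ to $k'((t))$ gives a splitting field of $\G$ of degree $3[k':k]$.
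\end{proof}

By (i), the construction is strictly larger than that of \cite{F13} in each of the types $E_6$, $E_7$, and $E_8$. By (ii) and (K), when $A$ is generic every finite splitting field of $\G$ has degree divisible by $9$. This $\G$ does not come from the Tits construction either, since an octonion algebra and an Albert algebra have a common splitting field of degree dividing $12$.

\end{document}
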